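\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Coker}{Coker}

\title[Nef relative anti-canonical divisors and arbitrary fibers]{Splitting of algebraic fiber spaces with nef relative anti-canonical divisor and arbitrary fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
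Let $f:X\to Y$ be a surjective morphism of smooth projective varieties over an algebraically closed field of characteristic $p>0$ such that $-K_{X/Y}$ is nef. We prove that $f$ is the projection of a product whenever $Y$ is separably rationally connected. Nothing is assumed about the fibers. More generally, $f$ is a fiber bundle with numerically flat direct images if $Y$ is smooth, with separably rationally connected fibers, over a variety with nef tangent bundle. Over an arbitrary base, we show that $f$ is flat and isotrivial along every curve through a general point on which $T_Y$ is nef. We also answer a question of Ejiri: if $-K_{X/Y}$ is semi-ample and the geometric generic fiber is strongly $F$-regular, then $f$ becomes a product over a finite cover of $Y$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Splitting theorems}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with $-K_{X/Y}$ nef. Over $\mathbb C$, the methods of Cao \cite{Cao19} and Cao--H\"oring \cite{CH19} show that $f$ is locally trivial. In positive characteristic, the problem was taken up by Patakfalvi and Zdanowicz \cite{PZ19}, under the assumption that the geometric generic fiber $X_{\overline\eta}$ is strongly $F$-regular.

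Under the same assumption, Ejiri \cite[Theorem~1.1]{Eji23} proved that $f$ is a product if $Y$ is separably rationally connected. He also proved that $f$ becomes a product over a finite cover if $\pi^{\textup{\'et}}(Y)$ is finite or the base field lies in $\overline{\mathbb F_p}$. Y.~Zhang \cite{Zha26} then showed, still under this assumption, that $f$ is an associated fiber bundle over any base.

The assumption on $X_{\overline\eta}$ does not follow from the smoothness of $X$, and $X_{\overline\eta}$ may even be non-reduced. It has been removed when $Y$ is an elliptic curve \cite{EP23}, when $Y=\mathbb P^1$ \cite[Theorem~1.2]{Eji23}, and recently when $Y$ is an abelian variety, by Fan and L.~Zhang \cite{FZ26}. The proof in \cite{FZ26} uses the Poincar\'e bundle and translations, so it is specific to abelian varieties.

We remove the assumption for a class of bases that contains all of these, all separably rationally connected varieties, and all varieties with nef tangent bundle. Throughout the paper, the base field $k$ is algebraically closed of characteristic $p>0$.

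\begin{thm}[Special case of Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with $-K_{X/Y}$ nef. Assume that $Y$ has a smooth morphism, with separably rationally connected fibers, onto a smooth projective variety $B$ with nef tangent bundle.

Then $f$ is flat, all closed fibers $X_y$ are isomorphic, and there is an $f$-ample line bundle $A$ such that $f_*A^m$ is numerically flat for every $m\ge0$. Moreover:
\begin{enumerate}[$(1)$]
\item $X$ is the pullback of a projective $B$-scheme. In particular, if $Y$ is separably rationally connected, then $X\cong X_y\times Y$ over $Y$, and $f$ is smooth.
\item If $k=\overline{\mathbb F_p}$ or $\pi^{\textup{\'et}}(Y)$ is finite, then $X\times_YY'\cong X_y\times Y'$ over $Y'$, for some $Y'\to Y$ composed of a finite \'etale cover and an iterated Frobenius morphism.
\end{enumerate}
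\end{thm}

Thus \cite[Theorem~1.1~(1)]{Eji23} needs no hypothesis on the fibers. Parts (2) and (3) of that theorem become false without such a hypothesis, already over K3 surfaces.

Our condition on $Y$ is necessary as well as sufficient when $K_Y$ is nef, when $Y$ is a curve, and when $Y$ is a surface without $(-1)$-curves (Example~\ref{eg:Frob}). If the morphism $Y\to B$ is not smooth, then $f$ need not even be flat (Example~\ref{eg:nonflat}).

We also settle \cite[Question~1.16]{Eji23} over $k$. It asks whether the conditions on $k$ and $\pi^{\textup{\'et}}(Y)$ can be replaced by the semi-ampleness of $-K_{X/Y}$. This was known over abelian varieties \cite[Theorem~1.4]{Eji23}, where by \cite{FZ26} it holds for arbitrary fibers.

\begin{thm}\label{thm:sa}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties. If $-K_{X/Y}$ is semi-ample and $X_{\overline\eta}$ is strongly $F$-regular, then $X\times_YY'\cong X_y\times Y'$ over $Y'$, for some $Y'\to Y$ composed of a finite \'etale cover and an iterated Frobenius morphism.
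\end{thm}

Here $Y$ is arbitrary, and Example~\ref{eg:Frob} shows that the hypothesis on $X_{\overline\eta}$ cannot be omitted.

\subsection{Arbitrary bases and arbitrary fibers}
Both theorems rest on a result that restricts neither $Y$ nor the fibers.

\begin{thm}[Special case of Theorem~\ref{thm:curve}]\label{thm:curve-intro}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties with $-K_{X/Y}$ nef. There is a dense open subset $Y_0\subseteq Y$ with the following property. Let $u:C\to Y$ be a non-constant morphism from a smooth projective curve such that $u(C)$ meets $Y_0$ and $u^*T_Y$ is nef. Then $f$ is flat over every point of $u(C)$, and the fibers over the closed points of $u(C)$ are isomorphic.
\end{thm}

\begin{cor}[Special case of Corollary~\ref{cor:gen}]
Let $f$ be as in Theorem~\ref{thm:curve-intro}. Assume that $T_Y$ is nef on some smooth curve that is a complete intersection of very ample divisors. Then, outside a closed subset of $Y$ of codimension at least two, $f$ is flat with isomorphic closed fibers.
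\end{cor}

Codimension two is optimal by Example~\ref{eg:nonflat}. We do not determine all the bases over which the conclusion of Theorem~\ref{thm:main-intro} holds. For instance, we leave the following open.

\begin{ques}
Let $f$ be as in Theorem~\ref{thm:curve-intro}, with $Y$ globally $F$-regular. Is $f$ the projection of a product?
\end{ques}

\subsection{The method}
Ejiri's proof applies a weak positivity theorem to $X\times_Y\cdots\times_YX$. For arbitrary fibers, the singularities of this scheme and of $X\times_YC$ are out of control. We use only the singularities of $X$.

Let $T\to X$ be a curve lying over $C$, and consider the $q$-th Frobenius neighborhood of its graph in $T\times X$. By duality, the slope of its structure sheaf is $\frac{q-1}2K_X\cdot T$, which is at most $\frac{q-1}2f^*K_Y\cdot T$. We filter this sheaf by monomials in coordinates of $Y$. If $u^*T_Y$ is nef, the monomials alone contribute at least $\frac{q-1}2f^*K_Y\cdot T$ to the slope. What remains is a collection of very thick multisections of $X\times_YC$ of non-positive total degree (Proposition~\ref{prop:key}).

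It follows that a polarization of $X\times_YC$, twisted down to its nef threshold, has volume zero. We then apply the same inequality to a component of $X\times_YC$ in place of $T$. It becomes an equality, which gives flatness and numerical flatness. Normalizing a polarization in this way and proving that its direct images are numerically flat is the strategy of \cite{Cao19,CH19,PZ19,Eji23}. The new ingredient is the inequality.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:positivity} proves the inequality. Sections~\ref{sec:curve}, \ref{sec:nef} and~\ref{sec:sa} contain the proofs of Theorems~\ref{thm:curve-intro}, \ref{thm:main-intro} and~\ref{thm:sa}, respectively. The examples are in Section~\ref{sec:examples}.

\section{Notation and terminology}\label{sec:notation}
Varieties are integral. A \emph{curve} is a smooth projective variety of dimension one. A \emph{finite cover} is a finite surjective morphism of normal projective varieties. We write $F_W^e:W^e\to W$ for the iterated absolute Frobenius morphism. When it serves as a base change, $W^e$ is a $k$-scheme through $F_W^e$.

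A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\mathbb Q$-divisor. It is \emph{strongly $F$-regular} if, for every effective divisor $D$ on an affine open subset, the map
$$\OO\to F^e_*\OO(\lceil(p^e-1)\Delta\rceil+D)$$
splits there for some $e>0$. In this case $X$ is Cohen--Macaulay. A smooth variety with $\Delta=0$ is strongly $F$-regular.

\begin{setting}\label{set}
Let $(X,\Delta)$ be a strongly $F$-regular projective pair, $Y$ a smooth projective variety of dimension $n\ge1$, and $f:X\to Y$ a surjective morphism. We assume that $N:=-K_{X/Y}-\Delta$ is a nef $\mathbb Z_{(p)}$-Cartier divisor. We put $d:=\dim X-n$ and fix an ample line bundle $L$ on $X$.
\end{setting}

For a coherent sheaf $\mc E$ on a curve $C$, let $\ell(\mc E)$ be the infimum of $\deg\mc Q/\deg\pi$, taken over finite covers $\pi:C'\to C$ and invertible quotients $\mc Q$ of $\pi^*\mc E$. This number ignores torsion and is multiplied by the degree under finite covers. It does not decrease under generically surjective maps. For an extension, it is at least the minimum of the values on the two ends.

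A vector bundle $\mc E$ is nef if and only if $\ell(\mc E)\ge0$. Nef twisted bundles have non-negative degree, so $\deg\mc E\ge\ell(\mc E)\rk\mc E$ (see \cite[Chapter~6]{Laz04}). Apply this to $\mc E^\vee$. For a vector bundle $\mc E\neq0$ and $\varepsilon>0$, we obtain a finite cover $\pi$ and a line subbundle $\lambda\subseteq\pi^*\mc E$ with
\begin{equation}\label{eq:sub}
\frac{\deg\lambda}{\deg\pi}>\frac{\deg\mc E}{\rk\mc E}-\varepsilon.
\end{equation}

\begin{defn}
A \emph{test variety} over a curve $C$ is a normal projective variety $T$ with a surjective morphism $h:T\to C$ and a class $\alpha$. We require that $\alpha$ be a positive multiple of a product of $\dim T-1$ nef $\mathbb R$-Cartier divisors, and that $h^*c\cdot\alpha=1$ for $c\in C(k)$. For a coherent sheaf $\mc F$ on $T$ we put $\deg\mc F:=c_1(\mc F)\cdot\alpha$.
\end{defn}

This degree is additive, and it is non-negative on torsion sheaves. A finite cover $\pi:T'\to T$ is a test variety with the class $\pi^*\alpha/\deg\pi$. Since $\pi$ is flat in codimension one, $\pi^*$ preserves degrees. If there is a generically surjective map $h^*\mc E\to\mc F$, where $\mc E\neq0$ is a vector bundle on $C$, then
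\begin{equation}\label{eq:quot}
\deg\mc F\ge\ell(\mc E)\rk\mc F.
\end{equation}
To see this, discard the torsion of $\mc F$, approximate the factors of $\alpha$ by ample $\mathbb Q$-divisors, and restrict to a general complete intersection curve.

A vector bundle is \emph{numerically flat} if it and its dual are nef. The next lemma is the argument of \cite{Zha26}, which we need for possibly non-reduced schemes.

\begin{lem}\label{lem:bundle}
Let $g:Z\to S$ be a projective morphism from a scheme to a smooth projective variety, and let $s\in S(k)$. Let $A$ be a $g$-ample line bundle such that $g_*A^m$ is numerically flat for $m\gg0$. Then there are an affine algebraic group scheme $G$ acting on $(Z_s,A|_{Z_s})$ and a $G$-torsor $P\to S$ such that
$$(Z,A)\cong P\times^G(Z_s,A|_{Z_s}).$$
For every finite-dimensional representation $V$ of $G$, the bundle $P\times^GV$ is numerically flat, and its space of sections is $V^G$. In particular, $g$ is flat, its polarized closed fibers are isomorphic, and $g_*A^m$ is numerically flat for all $m\ge0$.
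\end{lem}
\begin{proof}
Numerically flat bundles form a Tannakian category, with fiber functor given by $s$ \cite{Lan11}. For large $m_0$, the algebra $\OO_S\oplus\bigoplus_{m\ge m_0}g_*A^m$ is finitely generated. So its graded pieces lie in the full Tannakian subcategory generated by finitely many of them.

Let $G$ be the group of this subcategory and $P$ its universal torsor \cite{Nor82}. The multiplication maps are morphisms in the subcategory, so the algebra is associated with a graded $G$-algebra. Now take $\mathrm{Proj}$. Flat base change along $P\to S$ gives $g_*A^m\cong P\times^GH^0(Z_s,A^m)$ for every $m$.
\end{proof}

We also use Fujita's vanishing theorem in its relative form \cite[Theorem~1.5]{Kee03}. Given a projective morphism $g$, a $g$-ample line bundle $L$ and a coherent sheaf $\mc F$, there is an $m_0$ such that $R^ig_*(\mc F\otimes L^m\otimes P)=0$ for all $i>0$, all $m\ge m_0$ and all $g$-nef line bundles $P$.

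\section{Degrees of Frobenius neighborhoods}\label{sec:positivity}
In this section we work in Setting~\ref{set}.

\subsection{The monomial filtration}
Fix $q=p^e$. For a coherent sheaf $\mc G$ on a variety $W$, put
$$\mc P_W(\mc G):={F_W^e}^*{F_W^e}_*\mc G=\OO_W\otimes_{\OO_W^q}\mc G,\qquad\mc P_W:=\mc P_W(\OO_W).$$
Then $\Spec\mc P_W\subseteq W\times W$ is defined by the $q$-th Frobenius power of the ideal of the diagonal. The diagonal gives a nilpotent ideal $\mc I_W\subseteq\mc P_W$, and $\mc P_W(\mc G)/\mc I_W\mc P_W(\mc G)=\mc G$.

Let $v:T\to X$ be a morphism from a test variety. For a coherent $v^*\mc P_X$-module $\mc F$ and a line bundle $M$ on $X$, put
$$\mc F[M]:=\mc F\otimes_{v^*\mc P_X}v^*\mc P_X(M).$$
This sheaf is locally isomorphic to $\mc F$. Filtering by the powers of $\mc I_X$, we get
\begin{equation}\label{eq:twist}
\deg\mc F[M]=\deg\mc F+\rk\mc F\cdot\deg v^*M.
\end{equation}

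The following lemma refines the canonical filtration of $F^*F_*$ (see, e.g., \cite{Sun08}).

\begin{lem}\label{lem:filt}
Let $u:C\to Y$ be a morphism from a curve with $u^*T_Y$ nef, and let $\varepsilon>0$. There are a finite cover $C'\to C$ and line bundles $\lambda_1,\dots,\lambda_n$ on $C'$ with the following properties.
\begin{enumerate}[$(1)$]
\item The numbers $\delta_i:=\deg\lambda_i/\deg(C'/C)$ satisfy $\delta_i\le\varepsilon$ and $\sum_i\delta_i=\deg u^*K_Y$.
\item Let $T$ be a variety over $C'$, and let $\mc M$ be a coherent module over the pullback of $\mc P_Y$ to $T$. Then $\mc M$ has a filtration with graded pieces
$$\lambda_1^{a_1}\otimes\cdots\otimes\lambda_n^{a_n}\otimes\mc M_a,\qquad a\in\{0,\dots,q-1\}^n.$$
Here $\mc M_0=\mc M/\mc I_Y\mc M$, and $\mc M_b$ is a quotient of $\mc M_a$ if $b_i\ge a_i$ for all $i$. If $\mc M$ is a commutative algebra, then the $\mc M_a$ are quotient algebras.
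\end{enumerate}
\end{lem}
\begin{proof}
Quotients of nef bundles are nef. By \eqref{eq:sub} and induction on the rank, the pullback of $T_Y$ to some $C'$ is an iterated extension of line bundles of degree at least $-\varepsilon\deg(C'/C)$. Dually, we get a full flag $0=\Omega_0\subset\cdots\subset\Omega_n=\Omega_Y|_{C'}$ such that the bundles $\lambda_i:=\Omega_i/\Omega_{i-1}$ satisfy (1).

Locally on $C'$, choose sections $\xi_1,\dots,\xi_n$ of $\mc I_Y|_{C'}$ that lift a basis adapted to the flag. Then
$$\mc P_Y|_{C'}=\OO_{C'}[\xi_1,\dots,\xi_n]/(\xi_1^q,\dots,\xi_n^q).$$
Write $b\succ a$ if $\sum b_i>\sum a_i$, or if the sums agree and the first non-zero entry of $b-a$ is positive. Let $\mc J_a$ and $\mc J_a^+$ be the ideals spanned by the $\xi^b$ with $b\succeq a$ and with $b\succ a$, respectively.

Another choice replaces $\xi_i$ by a unit multiple of $\xi_i$ plus larger monomials. So these ideals are globally defined, and $\mc J_a/\mc J_a^+\cong\lambda^a:=\bigotimes_i\lambda_i^{a_i}$. Since $\mc I_Y\mc J_a\subseteq\mc J_a^+$, multiplication gives a surjection
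$$\lambda^a\otimes\mc M/\mc I_Y\mc M\to\mc J_a\mc M/\mc J_a^+\mc M,$$
which defines $\mc M_a$. If $b_i\ge a_i$ for all $i$, multiplication by $\xi^{b-a}$ sends $\mc J_a^+$ into $\mc J_b^+$. Hence $\mc M_b$ is a quotient of $\mc M_a$.
\end{proof}

\subsection{The main inequality}
We need a uniform form of the positivity of the $F$-signature \cite{AL03,BST12}. The proof follows an argument of Polstra and Tucker \cite{PT18}.

\begin{lem}\label{lem:sign}
There is an $s>0$ with the following property. For every large $q=p^e$ with $(q-1)\Delta$ integral, there are, locally on $X$, sections $x_1,\dots,x_r$ of $F^e_*\OO_X$ and maps
$$\psi_1,\dots,\psi_r:F^e_*\OO_X((q-1)\Delta)\to\OO_X$$
such that $r\ge sq^{\dim X}$ and $(\psi_i(x_j))$ is the identity matrix.
\end{lem}
\begin{proof}
We may assume that $X=\Spec R$. Choose a separable Noether normalization $R_0\subseteq R$. By \cite[Lemma~6.5]{HH90}, there is a $c\ne0$ such that $cR^{1/q'}\subseteq R[R_0^{1/q'}]$ for all powers $q'$ of $p$. The right-hand side is $R$-free of rank $q'^{\dim X}$; let $(x_j')$ be a basis.

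Multiply $c$ by a function whose divisor is at least $\lceil\Delta\rceil$. Then $c$ times the coordinate functions are maps $\psi_i':R(q'\lceil\Delta\rceil)^{1/q'}\to R$, and $(\psi'_i(x'_j))$ is $c$ times the identity.

By strong $F$-regularity, there are $q_0$ and $\varphi:R(D)^{1/q_0}\to R$ with $\varphi(c^{1/q_0})=1$, where $D=\lceil(q_0-1)\Delta\rceil$. For $q=q'q_0$, take $x_j:=x_j'^{1/q_0}$ and $\psi_i:=\varphi\circ\psi_i'^{1/q_0}$. These maps are defined on $R(q'\lceil\Delta\rceil+q'D)^{1/q}$, and $q'\lceil\Delta\rceil+q'D\ge q\Delta$. Hence $s=q_0^{-\dim X}$ works.
\end{proof}

We call $q>1$ \emph{admissible} if $(q-1)(K_X+\Delta)$ is Cartier and Lemma~\ref{lem:sign} applies to $q$. There are infinitely many such $q$. For admissible $q$ put $\Theta:=\OO_X((1-q)(K_X+\Delta))$. Duality gives
$$F^e_*\Theta\cong\mc Hom(F^e_*\OO_X((q-1)\Delta),\OO_X),$$
and evaluation at $1$ is a surjection $\phi:F^e_*\Theta\to\OO_X$.

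Let $u:C\to Y$ be a morphism from a curve, let $h:T\to C$ be a test variety, and let $v:T\to X$ satisfy $fv=uh$. Pulling back $\phi$ by $F_X^e\circ v$, we get $\tau:v^*\mc P_X(\Theta)\to\OO_T$. The left kernel of the pairing
$$v^*\mc P_X\times v^*\mc P_X(\Theta)\to\OO_T,\qquad(x,\psi)\mapsto\tau(x\psi)$$
is an ideal. Let $\mc A$ be the quotient of $v^*\mc P_X$ by this ideal. It is a torsion-free $\OO_T$-algebra, and the pairing induces an injection
$$\beta:\mc A\to\mc A[\Theta]^\vee$$
between sheaves of the same rank. Using the natural map $f^*\mc P_Y\to\mc P_X$, we put $\mc B:=\mc A/\mc I_Y\mc A$.

\begin{prop}\label{prop:key}
In this situation, $\rk\mc A\ge sq^{n+d}$. Suppose that $u^*T_Y$ is nef, and let $\varepsilon>0$. Then there are a finite cover $T'\to T$ and $q^n$ quotient algebras $\mc B_a$ of $\mc B|_{T'}$, with $\mc B_0=\mc B|_{T'}$, such that
$$\sum_a\rk\mc B_a=\rk\mc A\qquad\text{and}\qquad\sum_a\deg\mc B_a+\frac12\deg\Coker\beta\le\varepsilon.$$
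\end{prop}
\begin{proof}
The bound on $r:=\rk\mc A$ follows from Lemma~\ref{lem:sign}. By \eqref{eq:twist} and the nefness of $N$,
\begin{equation}\label{eq:dual}
2\deg\mc A+\deg\Coker\beta=-r\deg v^*\Theta\le r(q-1)\deg u^*K_Y.
\end{equation}
Apply Lemma~\ref{lem:filt} with $\varepsilon/(nrq)$ in place of $\varepsilon$. Let $T'\to T$ be a finite cover that maps to $C'$ over $C$. Put $\mc B_a:=(\mc A|_{T'})_a$ and $r_a:=\rk\mc B_a$. Then $\sum_a r_a=r$ and
$$\deg\mc A=\sum_a\deg\mc B_a+\sum_i\delta_i\sum_ar_aa_i.$$
Since $r_a$ is non-increasing in each $a_i$, the number $w_i:=\sum_ar_a\left(\frac{q-1}2-a_i\right)$ lies in $[0,rq]$. Now \eqref{eq:dual} gives
\[\sum_a\deg\mc B_a+\frac12\deg\Coker\beta\le\sum_i\delta_iw_i\le\varepsilon.\qedhere\]
\end{proof}

\section{Algebraic fiber spaces along curves}\label{sec:curve}
We remain in Setting~\ref{set}.

\begin{defn}
A point $y\in Y$, not necessarily closed, is \emph{good} if
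\begin{itemize}
\item $f$ is flat at every point over $y$,
\item the connected components of the geometric fiber $X_{\overline y}$ are irreducible, and
\item none of them maps into $\mathrm{Sing}(X)\cup\Supp\Delta$.
\end{itemize}
\end{defn}

The good points form a constructible set \cite[\S9.7]{EGA}. The generic fiber of $f$ is normal, hence geometrically unibranch, so the generic point of $Y$ is good. Thus there is a dense open subset $Y_0\subseteq Y$ of good points. Fibers over good points may be non-reduced.

\begin{thm}\label{thm:curve}
Let $u:C\to Y$ be a non-constant morphism from a curve. Suppose that $u^*T_Y$ is nef and that the generic point of $C$ maps to a good point. Write $f_C:X_C\to C$ for the base change of $f$. Then the following hold.
\begin{enumerate}[$(1)$]
\item Every point of $u(C)$ is good.
\item The polarized schemes $(X_{u(c)},L|_{X_{u(c)}})$, for $c\in C(k)$, are isomorphic.
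\item If $f$ has connected fibers, there is a $\mu\in\mathbb Q$ such that the twisted bundle $f_{C*}L^m\langle-m\mu c\rangle$ is numerically flat for all $m\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
\setcounter{step}{0}
Let $\eta$ be the generic point of $C$. We may replace $C$ by a finite cover. So we may assume that the connected components of $(X_C)_\eta$ are geometrically irreducible. They are Cohen--Macaulay, because $f$ is flat over $u(\eta)$.

Let $Z\subseteq X_C$ be the scheme-theoretic closure of one of them. Then $g:Z\to C$ is flat and $L|_Z$ is ample. Let $\Phi$ be the class of a closed fiber of $g$, and put
$$\mu:=\max\{t\in\mathbb R\mid L-t\Phi\text{ is nef on }Z\}.$$
For a line bundle $M$ on $X$, put $\mc E_M:=g_*(M|_Z)$. We abbreviate $\mc E_{L^m}$ to $\mc E_m$. We begin with two observations.

First, there are constants $m_0$ and $c_0$ such that
\begin{equation}\label{eq:fujita}
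\ell(\mc E_{L^m\otimes P})\ge m\mu-c_0
\end{equation}
for all $m\ge m_0$ and all nef line bundles $P$ on $X$. Indeed, let $m_0$ be given by Fujita vanishing on $Z$, and put $t=\lfloor(m-m_0)\mu\rfloor$. Then $(m-m_0)L-t\Phi$ is nef, so $H^1(C,\mc E_{L^m\otimes P}(-tc))=0$. By Castelnuovo--Mumford regularity, the twist of $\mc E_{L^m\otimes P}(-tc)$ by a fixed very ample divisor is globally generated.

Second, let $h:T\to C$ be a test variety with a $C$-morphism $T\to Z$, and let $v:T\to X$ be the induced map. Let $\mc Q$ be a torsion-free quotient algebra of $v^*\mc P_X/\mc I_Yv^*\mc P_X$. Then $\Spec\mc Q$ is a subscheme of $T\times_YX$ supported on the graph of $v$. It is the closure of its generic fiber over $T$, and $Z_\eta$ is open in $(X_C)_\eta$. Therefore
\begin{equation}\label{eq:inZ}
\Spec\mc Q\subseteq T\times_CZ.
\end{equation}
Restriction of sections gives maps $h^*\mc E_m\to\mc Q[L^m]$. There is an integer $b\geq1$, depending only on $(X,L)$, such that
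\begin{equation}\label{eq:jets}
h^*\mc E_m\to\mc Q[L^m]\quad\text{is surjective for }m\ge bq.
\end{equation}
Indeed, the order of the jets separated by $L^m$ on $X$ grows linearly in $m$. Also, $\mathfrak m_x^{[q]}\supseteq\mathfrak m_x^{jq}$ whenever $\mathfrak m_x$ has $j$ generators. So $H^0(X,L^m)\otimes\OO_X\to\mc P_X(L^m)$ is surjective for $m\ge bq$, with a suitable $b$.

\begin{step}\label{st:vol}
We show that $(L-\mu\Phi)^{d+1}\cdot Z_{\rm red}=0$.

Suppose not. Then $L-\mu\Phi$ is big on $Z_{\rm red}$. So there are integers $l>0$ and $t$, with $\gamma:=t-l\mu>0$, and a non-zero section $\sigma$ of $L^l\otimes g^*\OO_C(-tc)$ on $Z_{\rm red}$. After raising $\sigma$ to a large power of $p$, we may assume that it extends to $Z$. It is not a zero divisor on $Z_\eta$, which is irreducible and Cohen--Macaulay.

Let $0<\theta\le1/(2l)$. For large admissible $q$, put $m:=bq$ and $j:=\lfloor\theta q\rfloor$. We get an injection
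$$\sigma^j:\mc E_{m-jl}(jtc)\to\mc E_m.$$
By \eqref{eq:fujita}, its source has $\ell\ge m\mu-c_0+j\gamma$. Its corank $\kappa$ is a difference of two values of the Hilbert polynomial of $Z_\eta$. Hence $\kappa\le c_1\theta q^d$, with $c_1$ independent of $\theta$ and $q$. Fix $\theta$ so small that $c_1\theta\le s/2$.

Let $T\to Z$ be any morphism from a curve that dominates $C$. Apply Proposition~\ref{prop:key} with $\varepsilon=1$. Let $\mc Q_a$ be $\mc B_a$ modulo torsion, let $r_a$ be its rank, and put $r:=\sum_a r_a$. By \eqref{eq:jets}, the image of $\mc E_{m-jl}(jtc)$ in $\mc Q_a[L^m]$ has rank at least $r_a-\kappa$. Applying \eqref{eq:quot} to this image and to the quotient by it, we obtain
$$\deg\mc B_a+r_am\deg v^*L\ge\deg\mc Q_a[L^m]\ge r_a(m\mu-c_0)+(r_a-\kappa)j\gamma.$$
Sum over the $q^n$ indices $a$. Since $q^n\kappa\le sq^{n+d}/2\le r/2$, we get
$$1+rm\deg v^*L\ge r(m\mu-c_0)+\frac{rj\gamma}2.$$
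Divide by $rm$ and let $q\to\infty$. This gives
$$\frac{L\cdot T}{\Phi\cdot T}=\deg v^*L\ge\mu+\frac{\theta\gamma}{2b}.$$
The right-hand side does not depend on $T$, which contradicts the definition of $\mu$.
\end{step}

\begin{step}\label{st:nef}
We show that $\ell(\mc E_m)\ge m\mu$ for $m\gg0$. As in \cite{Pat14,Eji23}, we iterate the trace map.

Fix an admissible $q=p^e$. For $M=L^m\otimes P$, with $m\ge m_0$ and $P$ nef, put $M':=M^q((q-1)N)$. This bundle has the same form as $M$, with $qm$ in place of $m$.

Apply relative Fujita vanishing to $\OO_X$, to $\ker\phi$, and to the ideal of $Z$ in $C\times X$ over $C\times Y$. After enlarging $m_0$, the following hold for all such $M$:
\begin{itemize}
\item $R^if_*M=0$ for $i>0$;
\item $f_*(\phi\otimes M):{F_Y^e}_*(f_*M'\otimes\omega_Y^{1-q})\to f_*M$ is surjective;
\item $u^*f_*M\to\mc E_M$ is surjective.
\end{itemize}
Pulling back by $F_Y^e\circ u=u\circ F_C^e$, we get a surjection
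\begin{equation}\label{eq:trace}
u^*\mc P_Y(f_*M'\otimes\omega_Y^{1-q})\to{F_C^e}^*\mc E_M.
\end{equation}

By cohomology and base change, the generic stalk of the source is the space of sections of $M'\otimes f^*\omega_Y^{1-q}$ on $X\times_Y\Spec(u^*\mc P_Y)_\eta$. This scheme is a nilpotent thickening of $(X_C)_\eta$. So the stalk is a direct sum of $(u^*\mc P_Y)_\eta$-modules, one for each connected component. Since \eqref{eq:trace} comes from a map of sheaves on $X$, it kills every summand except the one belonging to $Z$.

Let $\mc M$ be the image of the source of \eqref{eq:trace} in that summand. Then $\mc M$ surjects onto ${F_C^e}^*\mc E_M$, and $\mc M/\mc I_Y\mc M$ modulo torsion is $\mc E_{M'}\otimes u^*\omega_Y^{1-q}$. For every $\varepsilon>0$, Lemma~\ref{lem:filt} gives
$$q\,\ell(\mc E_M)\ge\ell(\mc M)\ge\ell(\mc E_{M'})+\min_a\sum_i(a_i-q+1)\delta_i\ge\ell(\mc E_{M'})-nq\varepsilon.$$
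Hence $q\,\ell(\mc E_M)\ge\ell(\mc E_{M'})$. Iterating $j$ times and using \eqref{eq:fujita}, we get $q^j\ell(\mc E_M)\ge q^jm\mu-c_0$. Now let $j\to\infty$.
\end{step}

\begin{step}\label{st:equal}
Let $z$ be a generic point of a closed fiber of $Z$. We show that $Z$ and $X_C$ coincide near $z$, and that the image $x\in X$ of $z$ lies outside $\mathrm{Sing}(X)\cup\Supp\Delta$.

Let $T$ be the normalization of $Z_{\rm red}$, with $\alpha$ proportional to $(L-\mu\Phi)^d$. By Step~\ref{st:vol}, $\deg v^*L=\mu$. Let $q$ be admissible. For $m\gg0$, Step~\ref{st:nef}, \eqref{eq:jets} and \eqref{eq:quot} give $\deg\mc Q[L^m]\ge m\mu\rk\mc Q$ for every $\mc Q$ as in \eqref{eq:inZ}, on $T$ or on a finite cover of $T$. By \eqref{eq:twist}, this says that $\deg\mc Q\ge0$.

So all the terms in the inequality of Proposition~\ref{prop:key} are non-negative. Letting $\varepsilon\to0$, we find
\begin{equation}\label{eq:zero}
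\deg\mc B=\deg\mc B_{\rm tors}=\deg\Coker\beta=0.
\end{equation}

Since $u(\eta)$ is good, the generic point of $T$ maps outside $\mathrm{Sing}(X)\cup\Supp\Delta$. There the pairing $F^e_*\OO_X\times F^e_*\Theta\to\OO_X$ is perfect. Hence $\mc A$ is $v^*\mc P_X$ modulo torsion, and its rank is $r=q^{\dim X}$.

Let $\xi\in T$ lie over $z$. Its closure is a prime divisor of positive degree, since $L$ is ample on $T$. By \eqref{eq:zero}, $\beta$ is bijective at $\xi$ and $\mc B_\xi$ is torsion-free. In particular, the above pairing has rank $r$ modulo $\mathfrak m_x$. So there is a map
$$(F^e_*\OO_X((q-1)\Delta))_x\to\OO_{X,x}^{\oplus r}$$
that is already surjective on the submodule $(F^e_*\OO_X)_x$. It is injective, because its source is torsion-free of rank $r$. Thus $x\notin\Supp\Delta$, and $(F^e_*\OO_X)_x$ is free. By Kunz's theorem, $X$ is regular at $x$.

It follows that $\mc A_\xi=(v^*\mc P_X)_\xi$. Let $R$ be the local ring of $T\times_YX$ at the point of the graph of $v$ over $\xi$, and let $\mathfrak d\subseteq R$ be the ideal of the graph. Then $\mc B_\xi=R/\mathfrak d^{[q]}$. As this ring is torsion-free over $\OO_{T,\xi}$, \eqref{eq:inZ} shows that the ideal of $T\times_CZ$ in $R$ lies in $\mathfrak d^{[q]}$. This holds for all admissible $q$, so that ideal is zero by Krull's intersection theorem. Since $T\to C$ is flat, $Z=X_C$ near $z$.
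\end{step}

\begin{step}\label{st:flatbundle}
We show that $\deg\mc E_m=m\mu\rk\mc E_m$ for $m\gg0$.

Suppose not. By Step~\ref{st:nef} and \eqref{eq:sub}, there are a finite cover $C'\to C$ and a line subbundle $\lambda\subseteq\mc E_m|_{C'}$ with $\deg\lambda/\deg(C'/C)>m\mu$. Let $T'$ be a finite cover of the variety $T$ of Step~\ref{st:equal} that maps to $C'$ over $C$. Let $\mc Q$ be $\mc B|_{T'}$ modulo torsion. By \eqref{eq:zero}, $\deg\mc Q=0$.

The generic stalk of $\mc Q$ is $\OO/\mathfrak m^{[q]}$, where $\OO$ is the local ring of $Z_{k(T')}$ at a rational point. This scheme is irreducible and has no embedded points, so a non-zero section of $L^m$ has a non-zero germ there. Hence $\lambda|_{T'}\to\mc Q[L^m]$ is non-zero for large $q$. For $m'\gg0$, \eqref{eq:jets} then gives a non-zero map
$$\lambda|_{T'}\otimes\mc E_{m'}|_{T'}\to\mc Q[L^{m+m'}].$$
By Step~\ref{st:nef} and \eqref{eq:quot}, its image has degree greater than $(m+m')\mu$ times its rank. Its cokernel is a quotient of $\mc E_{m+m'}|_{T'}$, so it has degree at least $(m+m')\mu$ times its rank. Thus $\deg\mc Q>0$, a contradiction.

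It follows that $\mu$ is rational and that $\mc E_m\langle-m\mu c\rangle$ is numerically flat for $m\gg0$. After a finite cover of $C$, the number $\mu$ is an integer, and Lemma~\ref{lem:bundle} applies to $L|_Z\otimes g^*\OO_C(-\mu c)$. So the numerical flatness holds for all $m\ge0$, and the polarized closed fibers of $Z$ are isomorphic. They are irreducible, since the general one is.
\end{step}

\begin{step}
We show that $f$ is flat over $u(C)$, and we finish the proof.

Let $X'\subseteq X_C$ be the closure of the generic fiber. It is flat over $C$ and is the union of the schemes $Z$. Fix $c\in C(k)$ and put $y:=u(c)$. By Step~\ref{st:equal}, $X'_c$ and $X_y$ agree at the generic points of $X'_c$. So $X_y$ has dimension $d$ at these points. Since $X$ is Cohen--Macaulay and $Y$ is smooth, $f$ is flat there.

Let $x\in X_y$ be any closed point. Choose a pointed curve $(D,0)\to(X,x)$ whose generic point lies over $Y_0$. Let $X''\subseteq X\times_YD$ be the closure of the generic fiber. The subscheme $X''_0\subseteq X_y$ contains $x$, has pure dimension $d$, and has the same Hilbert polynomial as $X'_c$. It agrees with $X_y$ wherever $f$ is flat. So it contains every component of $X'_c$, with the same multiplicity. Comparing degrees, we see that it has no other component. Hence $x\in X'_c$.

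Thus $X_y$ has pure dimension $d$, and $f$ is flat over $y$. In particular $X_C=X'$, and this scheme is Cohen--Macaulay. By Step~\ref{st:equal}, two different schemes $Z$ can meet only in codimension at least two. A Cohen--Macaulay scheme is locally connected in codimension one \cite{Har62}, so $X_C$ is the disjoint union of the schemes $Z$. Assertions (1)--(3) now follow from Steps~\ref{st:equal} and~\ref{st:flatbundle}.\qedhere
\end{step}
\end{proof}

\begin{cor}\label{cor:gen}
In Setting~\ref{set}, assume that $T_Y$ is nef on some smooth curve that is a complete intersection of very ample divisors. Then, outside a closed subset of $Y$ of codimension at least two, $f$ is flat with isomorphic closed fibers.
\end{cor}
\begin{proof}
Let $U\subseteq Y$ be the open set over which $f$ is flat. Let $\Gamma\subseteq U\times U$ be the set of points at which the two polarized geometric fibers are isomorphic. It is constructible, being the image of the scheme of polarized isomorphisms.

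Pass to an uncountable algebraically closed extension of $k$. Then $T_Y$ is nef on a very general complete intersection curve $C$ of the given type, and $C\times C\subseteq\Gamma$ by Theorem~\ref{thm:curve}.

Let $D$ be $Y$ or a prime divisor. The triples $(C,y,y')$ with $y\in C$, $y'\in C\cap D$ and $y\ne y'$ form an irreducible variety. It dominates both $Y\times D$ and the space of curves. So $\Gamma$ contains the generic point of $Y\times D$, and this conclusion descends to $k$.

The case $D=Y$ shows that the general polarized closed fibers are isomorphic. The points of $U$ whose geometric fiber is of this isomorphism type form a constructible set. By the case of divisors, this set contains every point of codimension one.
\end{proof}

\section{Algebraic fiber spaces with nef relative anti-canonical divisor}\label{sec:nef}
We consider the following condition on $Y$. The zero bundle counts as ample.
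\begin{itemize}
\item[$(*)$] There is a subbundle $\mc K\subseteq T_Y$, with $T_Y/\mc K$ nef, such that every closed point of $Y$ lies in the image of a morphism $w:\mathbb P^1\to Y$ with $w^*\mc K$ ample.
\end{itemize}
It passes to finite \'etale covers. If $\rho:Y\to B$ is as in Theorem~\ref{thm:main-intro}, then $(*)$ holds with $\mc K=T_{Y/B}$. Indeed, a smooth projective separably rationally connected variety has a very free rational curve through each point \cite[IV.3.9]{Kol96}.

We call a finite cover \emph{standard} if it is composed of a finite \'etale cover and an iterated Frobenius morphism. A composite of standard covers is standard.

\begin{thm}\label{thm:main}
In Setting~\ref{set}, assume that $Y$ satisfies $(*)$. Then $f$ is flat, all closed fibers $X_y$ are isomorphic, and there is an $f$-ample line bundle $A$ such that $f_*A^m$ is numerically flat for every $m\ge0$. Moreover:
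\begin{enumerate}[$(1)$]
\item If $\rho:Y\to B$ is as in Theorem~\ref{thm:main-intro}, then $X\cong X_B\times_BY$ for a projective $B$-scheme $X_B$.
\item If $Y$ is separably rationally connected, then $(X,\Delta)\cong(X_y,\Delta|_{X_y})\times Y$ over $Y$.
\item If $k=\overline{\mathbb F_p}$ or $\pi^{\textup{\'et}}(Y)$ is finite, then $X\times_YY'\cong X_y\times Y'$ over $Y'$, for a standard cover $Y'\to Y$.
\end{enumerate}
\end{thm}

To reduce the theorem to curves on which $T_Y$ is nef, we use the smoothing of combs, due to Koll\'ar, Miyaoka and Mori \cite{KMM92} (see \cite[II.7]{Kol96}). We include a proof of the version that we need.

\begin{lem}\label{lem:comb}
Let $W$ be a smooth projective variety with a vector bundle $\mc K$ and a line bundle $M$. Suppose that every closed point lies in the image of some $w:\mathbb P^1\to W$ with $w^*T_W$ nef, $w^*\mc K$ ample and $\deg w^*M=0$. Let $v:C\to W$ be a morphism from a curve, and let $c\ne c'$ be closed points of $C$. Then there is a morphism $v':C\to W$ that agrees with $v$ at $c$ and $c'$, such that $v'^*\mc K$ is ample and $\deg v'^*M=\deg v^*M$.
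\end{lem}
\begin{proof}
Choose further distinct points $c_1,\dots,c_j\in C$. Let $S\to\mathbb A^j$ be the blow-up of $C\times\mathbb A^j$ along the loci $\{c_i\}\times\{t_i=0\}$. Its fiber $S_t$ is $C$ with a copy of $\mathbb P^1$ attached at each $c_i$ with $t_i=0$. Using the maps $w$, extend $v$ to $v_0:S_0\to W$.

Put $\mc T:=v_0^*T_W(-c-c')$. Since each $w^*T_W$ is nef,
$$h^1(S_0,\mc T)=h^1(C,v^*T_W(-c-c'))=:j_0.$$
Consider the scheme over $\mathbb A^j$ of morphisms $S_t\to W$ with the prescribed values at $c$ and $c'$. By \cite[II.1.7]{Kol96}, it has a component $H$ through $[v_0]$ of dimension at least $j+\chi(\mc T)$, and its fiber over $0$ has dimension at most $h^0(\mc T)$ at $[v_0]$. So the image of $H$ in $\mathbb A^j$ has dimension at least $j-j_0$. Hence the set $J$ of indices $i$ with $t_i\not\equiv0$ on $H$ has at least $j-j_0$ elements.

Let $\Sigma$ be the sum of the exceptional divisors of $S$ with index in $J$. It has degree $|J|$ on $C\subset S_0$, and degree $0$ or $-1$ on each attached line. If $j$ is large, then $v_0^*\mc K\langle\frac12\Sigma\rangle$ is ample on $S_0$. Ampleness is open, and $\Sigma$ misses the fiber over a general point of $H$. So $\mc K$ is ample on that fiber.

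Let $v'$ be the restriction to $C$ of the corresponding morphism. The lines with index outside $J$ persist over $H$ and keep $M$-degree zero. Therefore $\deg v'^*M=\deg v^*M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\setcounter{step}{0}
Note that $T_Y$ is nef on every curve on which $\mc K$ is ample.

\begin{step}\label{st:good}
We show that every point is good and that the closed fibers are isomorphic.

Fix $y_0\in Y_0(k)$ and let $y\ne y_0$ be a closed point. By Lemma~\ref{lem:comb} with $W=Y$ and $M=\OO_Y$, the two points are joined by a curve on which $T_Y$ is nef. By Theorem~\ref{thm:curve}, $y$ is good and $X_y\cong X_{y_0}$. By constructibility, the non-closed points are good too. In particular, $f$ is flat.
\end{step}

\begin{step}
We reduce the existence of $A$ to the case of connected fibers.

Let $Y_1$ be the normalization of $Y$ in the separable closure of $k(Y)$ in $k(X)$. Then $X\to Y_1$ has connected fibers. By Step~\ref{st:good}, all closed fibers of $Y_1\to Y$ have the same number of points, which must be the degree. So $Y_1\to Y$ is \'etale \cite[18.10.16]{EGA}.

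Thus $X\to Y_1$ satisfies the hypotheses of the theorem. Direct images under finite \'etale covers preserve numerical flatness, as one sees on a Galois closure. So it is enough to find $A$ for $X\to Y_1$.
\end{step}

\begin{step}
We construct $A$ when the fibers are connected.

Choose $L$ so that $R^if_*L^m=0$ for all $i,m\ge1$. Put $r:=\rk f_*L$ and
$$A:=L^r\otimes f^*(\det f_*L)^{-1}.$$
Fix $m\geq1$, and let $\mc V$ be $f_*A^m$ or its dual. By Theorem~\ref{thm:curve}~(3) and base change, $u^*\mc V$ is numerically flat whenever $u^*T_Y$ is nef. In particular, $w^*\mc V$ is trivial for the maps $w$ in $(*)$.

Put $W:=\mathbb P(\mc V)$. Each $w$ lifts to $W$ through any given point over its image, in such a way that $\OO_W(1)$ and $T_{W/Y}$ are trivial on the lift. So Lemma~\ref{lem:comb} applies to $W$, the pullback of $\mc K$, and $M=\OO_W(1)$.

Given any $v:C\to W$, let $v'$ be as in that lemma, and let $u:C\to Y$ be induced by $v'$. Then $u^*\mc V$ is nef, so
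$$\deg v^*\OO_W(1)=\deg v'^*\OO_W(1)\ge0.$$
Hence $\mc V$ is nef, and $f_*A^m$ is numerically flat. Lemma~\ref{lem:bundle} gives the case $m=0$.
\end{step}

\begin{step}
We prove (1)--(3), following the proof of \cite[Theorem~4.5]{Eji23}.

We use two known facts \cite[Propositions~4.6--4.8]{Eji23}, which rest on \cite{Lan12}. On a smooth projective separably rationally connected variety, every numerically flat bundle is trivial. Under the hypotheses of (3), every numerically flat bundle on $Y$ becomes trivial on a standard cover.

We may assume that $\mc R:=\OO_Y\oplus\bigoplus_{m\ge1}f_*A^m$ is generated in degree one. In case (1), each $\mc R_m$ is trivial on the fibers of $\rho$. By Grauert's theorem, $\rho^*\rho_*\mc R\to\mc R$ is an isomorphism, and we take $X_B:=\mathrm{Proj}_B\,\rho_*\mc R$.

In case (3), choose $Y'$ on which $\mc R_1$ is trivial. Each $\mc R_m|_{Y'}$ is then globally generated and numerically flat, hence trivial. So $\mc R|_{Y'}\cong H^0(Y',\mc R|_{Y'})\otimes\OO_{Y'}$ as algebras, which gives the splitting.

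In case (2), we have $X\cong X_y\times Y$ by (1). For a general $x\in X_y$, the divisor $K_{X/Y}$ is trivial on $\{x\}\times Y$. The effective divisor $\Delta|_{\{x\}\times Y}$ is therefore anti-nef, hence zero. So no component of $\Delta$ dominates $X_y$, and $\Delta$ is pulled back from $X_y$.\qedhere
\end{step}
\end{proof}

\section{Algebraic fiber spaces with semi-ample relative anti-canonical divisor}\label{sec:sa}
In this section the base is arbitrary, and we start from the following theorem.

\begin{thm}[{\cite[Theorem~4.2~(2)]{Eji23}}]\label{thm:ejiri}
Let $f:X\to Y$ be a surjective morphism of smooth projective varieties, with $-K_{X/Y}$ nef and $X_{\overline\eta}$ strongly $F$-regular. Then some $f$-ample line bundle $A$ has $f_*A^m$ numerically flat for all $m\ge0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
\setcounter{step}{0}
By Theorem~\ref{thm:ejiri} and Lemma~\ref{lem:bundle}, we have $X\cong P\times^GF$, where $F=X_y$. Since $X_{\overline\eta}\cong F\otimes_k\overline{k(Y)}$, the scheme $F$ is strongly $F$-regular. It is Gorenstein, since $f$ is flat and $X$ is smooth.

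\begin{step}
We reduce to the case where $F$ is connected.

As $F$ is reduced, the finite part $Y_1\to Y$ of the Stein factorization is \'etale. Suppose that $X\to Y_1$ splits over a standard cover $Y'\to Y_1$. Enlarge $Y'$ so that its \'etale part is Galois over $Y$. Then $X\times_YY'$ is a disjoint union of pullbacks of $X\times_{Y_1}Y'$ by automorphisms of $Y'$, so it is a product too.

We may therefore replace $Y$ by $Y_1$ and choose $A$, $G$ and $P$ anew. We may also assume that $A|_F$ is very ample. Let $\overline G$ be the image of $G$ in $\mathrm{PGL}(H^0(F,A|_F))$, and let $\overline P$ be the induced torsor. Then $X\cong\overline P\times^{\overline G}F$.
\end{step}

\begin{step}
We show that every homomorphism $\mathbb G_m\to\overline G$ is trivial.

Choose $r>0$ with $\omega_{X/Y}^{-r}$ globally generated. Relative dualizing sheaves commute with base change, so
$$f_*\omega_{X/Y}^{-r}\cong P\times^GH^0(F,\omega_F^{-r}).$$
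By Lemma~\ref{lem:bundle}, the global sections of $\omega_{X/Y}^{-r}$ restrict to invariant sections on $F$. Hence $\omega_F^{-r}$ is generated by $\overline G$-invariant sections.

Lift a given homomorphism $\mathbb G_m\to\overline G$ to $\mathrm{GL}(H^0(F,A|_F))$, and form the Zariski locally trivial bundle
$$f':X':=\big((\mathbb A^2\setminus\{0\})\times F\big)/\mathbb G_m\to\mathbb P^1.$$
Then $X'$ is a Gorenstein strongly $F$-regular projective variety. The invariant sections generate $\omega_{X'/\mathbb P^1}^{-r}$, so $f'$ is as in Setting~\ref{set}.

The line bundle $A|_F$ induces an $f'$-ample line bundle $A'$. We have $f'_*A'\cong\bigoplus_i\OO(w_i)$, where, up to a common sign, the $w_i$ are the weights of $\mathbb G_m$ on $H^0(F,A|_F)$. Apply Theorem~\ref{thm:curve}~(3), with $u=\mathrm{id}_{\mathbb P^1}$, to an ample twist of $A'$. It shows that all the $w_i$ are equal. So $\mathbb G_m$ acts by scalars, and the homomorphism is trivial.
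\end{step}

\begin{step}
We show that $\overline P$ becomes trivial on a standard cover.

By the previous step, the smooth connected affine group $U:=(\overline G^0)_{\rm red}$ is unipotent. The morphism $\overline P/\overline G^0\to Y$ is finite \'etale, and $\overline P/U\to\overline P/\overline G^0$ is a finite universal homeomorphism. So $\overline P/U$ has a section over some standard cover $Y'$. That is, $\overline P|_{Y'}$ comes from a $U$-torsor.

If $U\ne1$, it has a smooth connected normal subgroup $U'$ with $U/U'\cong\mathbb G_a$. The obstruction to reducing the torsor to $U'$ is a class in $H^1(Y',\OO_{Y'})$. This space is the sum of a part on which Frobenius is nilpotent and the span of $H^1_{\textup{\'et}}(Y',\mathbb F_p)$. So a standard cover kills the class. By induction on $\dim U$, the torsor $\overline P$ becomes trivial on a standard cover, and $X$ becomes a product there.\qedhere
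\end{step}
\end{proof}

\section{Examples}\label{sec:examples}
Singular fibers do occur in Theorem~\ref{thm:main-intro}, for instance for quasi-hyperelliptic surfaces. So do non-reduced fibers \cite[\S14]{PZ19}. The hypothesis in part (2) of that theorem is needed by \cite[Example~9.1]{Eji23}. The next two examples concern the hypothesis on $Y$.

\begin{eg}\label{eg:Frob}
Suppose that $K_Y$ is nef and $T_Y$ is not nef. Let $f:X=Y^1\to Y$ be the Frobenius morphism. Then $-K_{X/Y}\sim(p-1)K_X$ is nef. We claim that $f_*\OO_X$ is not numerically flat.

Otherwise $\mc P_Y=\OO_Y\oplus\mc I_Y$, taken with $q=p$, is numerically flat. Then the quotient $\mc I_Y/\mc I_Y^2=\Omega_Y$ is nef, and the subbundle $\mc I_Y^{n(p-1)}\cong\omega_Y^{p-1}$ is anti-nef. So $\Omega_Y$ is nef with numerically trivial determinant. It is then numerically flat, and $T_Y$ is nef, a contradiction.

Thus the conclusion of Theorem~\ref{thm:main-intro} fails, and $f$ does not become a product over any finite cover. This applies to curves of genus at least two. By pulling back, it also gives counterexamples over $\mathbb P^1$-bundles on such curves. Hence the hypothesis of Theorem~\ref{thm:main-intro} is necessary for varieties with nef canonical divisor, for curves, and for surfaces without $(-1)$-curves.

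If $Y$ is a K3 surface, then $T_Y$ is not nef, since $c_1=0$ and $c_2=24$. Here $Y$ is simply connected and $K_{X/Y}\sim0$. So the hypothesis on $X_{\overline\eta}$ cannot be removed from \cite[Theorem~1.1~(2),~(3)]{Eji23} or from Theorem~\ref{thm:sa}. For separable examples over curves in characteristics $2$ and $3$, see \cite[Example~9.4]{Eji23}.
\end{eg}

\begin{eg}\label{eg:nonflat}
Let $E$ be an elliptic curve and let $Y$ be the blow-up of $E\times\mathbb P^1$ at a point. The morphism $Y\to E$ is smooth except at one node $y$, where it has the \'etale local form $t=x_1x_2$.

The Frobenius base change $Y\times_EE^1$ has a single singular point $x_1x_2=w^p$, of type $A_{p-1}$. Its relative dualizing sheaf over $Y$ is trivial. Let $X$ be its minimal resolution, which is crepant. Then $f:X\to Y$ satisfies $K_{X/Y}\sim0$ and is generically finite, but $f^{-1}(y)$ has dimension one. So $f$ is not flat, and the smoothness of $Y\to B$ is needed in Theorem~\ref{thm:main-intro}.

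On a general very ample curve $C\subset Y$, there is an exact sequence
$$0\to\omega_Y^{-1}|_C\to T_Y|_C\to\OO_C\to0.$$
Since $-K_Y$ is effective, $T_Y|_C$ is nef. Hence the subset of codimension two in Corollary~\ref{cor:gen} can be non-empty.
\end{eg}

\end{document}
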